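# Solving Min-Mean-Cycle for all graphs in almost-optimal time and memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Parrilo approximated Min-Mean-Cycle in near-linear time and $O(n)$ memory on graphs of polylogarithmic diameter. We solve the problem exactly, on every digraph and for arbitrary real weights, in $m^{1+o(1)}$ time and $n^{1+o(1)}$ memory. The operation count is independent of the weights; the standard bound of this kind is Karp's $O(mn)$ from 1978. The proof combines a reduction to negative-cycle detection with a detection algorithm that never stores a copy of the edge set. We also give a deterministic near-linear time approximation algorithm that uses $O(n)$ memory and has no dependence on the diameter.

## 1 Introduction

Consider a digraph $G=(V,E,w)$ with $n$ vertices, $m$ edges and weights $w:E\to\mathbb R$. Write $\bar w(\sigma)$ for the average weight of the edges of a cycle $\sigma$. The *Min-Mean-Cycle* problem (MMC) asks for a cycle attaining
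$$\mu(G):=\min_\sigma \bar w(\sigma).$$
This number is the eigenvalue of an irreducible min-plus matrix and the optimal long-run cost of a deterministic Markov decision process. Computing it is also the inner step of a classical algorithm for minimum-cost circulation [GT].

An algorithm needs time $m$ to read the graph and memory $n$ to hold a long cycle. Altschuler and Parrilo [AP] approached both limits. Their randomized algorithm finds a cycle with $\bar w(\sigma)\le\mu(G)+\varepsilon$ in $O(md^2(w_{\max}/\varepsilon)^2\log n)$ time and $O(n)$ memory. Here $d$ is the unweighted diameter and $w_{\max}=\max_e|w(e)|$.

Later work on negative-weight shortest paths gave near-linear time on all graphs with integer weights [BNW, BCF]. Two gaps remained. Those runtimes grow with the size of the weights, and to our knowledge they come with no memory bound below $m$. We address both.

### 1.1 Contributions

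Throughout, $\Lambda$ denotes a factor $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$, and $\tilde O$ hides powers of $\log n$. Memory excludes the read-only input.

**Theorem 1.1** (Informal version of Theorem 7.1). *A Las Vegas algorithm finds a minimum mean cycle of any real-weighted digraph in $m\Lambda$ time and $n\Lambda$ memory.*

If a logarithmic dependence on the weights is acceptable, the memory becomes $O(n)$ and randomness is unnecessary.

**Theorem 1.2** (Informal version of Theorem 8.1). *A deterministic algorithm finds a cycle with $\bar w(\sigma)\le\mu(G)+\varepsilon$ in any digraph, in $\tilde O(m\log(2+w_{\max}/\varepsilon))$ time and $O(n)$ memory.*

**Discussion**

- *Optimality.* Both bounds in Theorem 1.1 are optimal up to $n^{o(1)}$. Neither involves $d$, $\varepsilon$ or $w_{\max}$.
- *Shortest paths.* Theorem 4.1 also gives single-source shortest paths with real, possibly negative, weights in $m\Lambda$ time and $n\Lambda$ memory. Almost-linear time is due to Hair, Li, Li and Zhang [HLLZ]. The memory bound is new to our knowledge.
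- *What is not proved.* We do not remove the factors $\Lambda$ or the randomness from Theorem 1.1. Theorem 1.2 has more logarithmic factors than [AP] when $dw_{\max}/\varepsilon$ is very small. We make no claim about practical speed.

### 1.2 Approach

The basic operation is to *test* whether a number $\lambda$ is at most $\mu(G)$. Recent shortest-path algorithms do this by repeatedly adding shortcuts, and the difficulty is to stop these from multiplying. We keep the shortcuts in a graph that projects onto a small *skeleton*. New skeleton edges are paid for by skeleton nodes, and new shortcuts by skeleton edges, so the growth does not compound. Most shortcuts are copies of input edges and need not be stored.

Bisection on $\lambda$ never ends for real weights, so we use a combinatorial measure of progress. We maintain an upper bound $\lambda$ and an edge set $F$ that meets every cycle of mean below $\lambda$. Two steps halve $F$ in expectation.

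**Step 1: search.** We sample a few edges of $F$ and lower $\lambda$ to the best mean of a closed walk that passes through one of their tails and uses few edges of $F$. This reduces to parametric shortest paths in an acyclic graph.

**Step 2: shrink.** We estimate $\lambda-\mu(G)$ well enough to discard edges that cannot lie on an optimal cycle. We then split the graph into pieces of low diameter. Most of $F$ lies in pieces that contain no cycle better than a new upper bound, and these edges can leave $F$.

### 1.3 Prior work

#### 1.3.1 Exact algorithms

| Author | Weights | Runtime | Memory |
|---|---|---|---|
| Karp [Kar] | real | $O(mn)$ | $O(n^2)$ |
| Orlin and Ahuja [OA] | integer | $O(m\sqrt n\log(nw_{\max}))$ | $O(n)$ |
| Bringmann, Cassis and Fischer [BCF] | integer | $O((m+n\log\log n)\log^2 n\log(nw_{\max}))$ | not known to us |
| Theorem 7.1 | real | $m^{1+o(1)}$ | $n^{1+o(1)}$ |
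| Theorem 8.1 | integer | $\tilde O(m\log(nw_{\max}))$ | $O(n)$ |

For real weights we know of no earlier subquadratic bound on general digraphs, even when $m=O(n)$. The algorithm of [HLLZ] does not supply one directly. Lawler's bisection [Law] depends on the weights, and Megiddo's parametric search [Meg] may spend a test on every comparison.

#### 1.3.2 Approximation algorithms

| Author | Runtime | Memory |
|---|---|---|
| Chatterjee et al. [CHKLR] | $\tilde O(n^\omega w_{\max}/\varepsilon)$ | $O(n^2)$ |
| Altschuler and Parrilo [AP] | $O(md^2(w_{\max}/\varepsilon)^2\log n)$ | $O(n)$ |
| Theorem 8.1 | $\tilde O(m\log(2+w_{\max}/\varepsilon))$ | $O(n)$ |

Without a memory restriction, the scaling steps of [LMR] (randomized) and [Duo] (deterministic) have fewer logarithmic factors than ours. The contribution of Theorem 8.1 is its memory bound.

#### 1.3.3 Borrowed ideas

Section 4 follows the shortcutting scheme of [LLRZ], which builds on Fineman's betweenness reduction [Fin]. Lemma 4.3 is a variant of the ball-size bound of [HLLZ]. It uses their hyperplane-counting argument, with sampling in the style of [Coh]. The skeleton replaces their unfolding lemma.

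The recursion in §5.2 resembles Schieber's algorithm for Monge graphs [Sch]. The sampling in §§5–6 is in the spirit of [Cla], and discarding edges of large reduced weight goes back at least to [GT]. Ball carving comes from [Sey, BNW]. Section 8 simplifies the padded covers of [Li, HJS, Duo] and uses the approximate bisection of [OA]. Alternating Dijkstra and Bellman–Ford passes is due to [DI].

### 1.4 Roadmap

§2 collects preliminaries and §3 gives the framework. §§4–6 implement the test, the search and the shrinking step, and §7 combines them. §8 proves Theorem 1.2.

## 2 Preliminaries

We may assume that $G$ is strongly connected, has no parallel edges, and has more than a constant number of vertices. Write $\mu=\mu(G)$. An acyclic graph $H$ has $\mu(H)=+\infty$.

### 2.1 Notation and model

As in [AP], we can read the $k$-th edge entering or leaving a vertex, with its weight, in constant time. A subgraph is read by skipping entries of these lists, and skipped entries count towards degrees. Memory is the number of stored numbers.

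In §§3–7, unit-cost operations on reals are addition, subtraction, comparison, and multiplication or division by $O(\log n)$-bit integers. The constant hidden in $\Lambda$ may change from line to line. "Whp" means with failure probability $n^{-C}$ for any desired constant $C$.

### 2.2 Potentials and tests

A potential $p$ is *feasible* for weights $c$ if $p(v)\le p(u)+c(u,v)$ on every edge. One exists exactly when there is no negative cycle. Given one, Dijkstra's algorithm computes distances from arbitrary initial labels, with memory linear in the number of vertices.

Thus $\lambda\le\mu(H)$ exactly when $w-\lambda$ has a feasible potential on $H$. This is the dual LP of MMC. A *test* of $(H,\lambda)$ returns such a potential or reports that none exists.

### 2.3 Ball carving

Let $\kappa=\lceil m/n+\log_2n\rceil$ and $\operatorname{vol}(v)=\deg_G(v)+\kappa$. Put $M_0=\operatorname{vol}(V)=O(m+n\log n)$ and $L=\lceil\log_2M_0\rceil$. With Fibonacci heaps, Dijkstra's algorithm takes time proportional to the volume it settles.

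Fix a subgraph of $G$, nonnegative edge lengths, and a vertex set $X$ of volume $M$. A *growth* from $s$ in $R\subseteq X$ is a forward or backward Dijkstra run from $s$ inside $R$. It *fails* once it has settled volume more than $M/2$. It *succeeds* if, before then, a given stopping rule accepts a ball $B\ni s$.

**Lemma 2.1** (Carving). *Suppose every growth ends within radius $\varrho$, and a successful one takes $O(\operatorname{vol}B)$ time. In $O(M)$ time and $O(n)$ memory we can start from $R=X$ and repeatedly delete accepted balls from $R$, until any two remaining vertices are at distance at most $4\varrho$ within $X$.*

*Proof.* Start with $C=\emptyset$ and scan the vertices. For each $s\in R\setminus C$, interleave the forward and backward growths until one succeeds or both fail. After a success, delete the ball; its volume pays for both runs.

When both first fail, at $s^*$, let $C$ be the set of vertices within distance $2\varrho$ to and from $s^*$ in $X$. This costs $O(M)$. Any vertex at which both growths fail belongs to $C$, because two sets of volume more than $M/2$ intersect. So a double failure does not recur, and finally $R\subseteq C$. ∎

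The remainder is the *core*. The *carving order* lists the backward balls in order of deletion, then the core, then the forward balls in reverse order of deletion.

## 3 Algorithmic framework

Let $h=O(\log^3n)$ be the integer from Lemma 6.2.

**Definition 3.1** (States). A *state* $(H,F,\lambda)$ consists of a spanning subgraph $H$ of $G$, a set $F\subseteq E(H)$ and a number $\lambda$ with
$$\mu(H)=\mu\le\lambda\le\mu(H-F).$$
A closed walk in $H$ is *short* if it traverses edges of $F$ at most $2h+1$ times. An edge of $F$ is *exposed* if its tail lies on a short closed walk of negative $(w-\lambda)$-weight.

**Algorithm 1** (Framework for exact MMC).

1. Set $(H,F,\lambda)\leftarrow(G,E,\max_ew(e))$.
2. Repeat:
   - *Search.* Lower $\lambda$, keeping a state, so that at most $|F|/8$ edges are exposed in expectation.
   - Test $(H,\lambda)$. If $\lambda\le\mu(H)$, leave the loop.
   - *Shrink.* Move to a state $(H',F',\lambda')$ with $\lambda'>\mu$ and $\mathbb E|F'|\le\frac38|F|+\#\{\text{exposed edges}\}$.
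3. Test $(G,\lambda)$ to get a potential $p$. Return a cycle all of whose edges satisfy $w(u,v)+p(u)-p(v)=\lambda$.

**Observation 3.2** (Guarantee for Algorithm 1). *Suppose all tests are correct. With probability at least $3/4$, the loop ends within $\lceil\log_2m\rceil+2$ rounds. When it ends, the output is optimal.*

*Proof.* Let $Z_i$ be $|F|$ after $i$ rounds, or $0$ if the loop has ended. Then $\mathbb EZ_i\le m2^{-i}$. While the loop runs, $\lambda>\mu$ forces $Z_i\ge1$. Markov's inequality gives the first claim.

At the end $\lambda=\mu$. All edges of an optimal cycle satisfy the equality in step 3, and any cycle of such edges has mean $\mu$. ∎

## 4 Efficient testing in small memory

**Theorem 4.1** (Efficient testing). *A test on a subgraph of $G$ with vertex set $X$ can be performed in $\operatorname{vol}(X)\Lambda$ time and $n\Lambda$ memory. It is always correct if no feasible potential exists, and correct whp otherwise.*

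We can verify a proposed potential, and we can stop a run that exceeds its budget. So it suffices to find a feasible potential whp when one exists. We describe the algorithm for $G$ with weights $w$. For a subgraph it is the same, with parameters still defined by $n$.

### 4.1 Networks

**Definition 4.2** (Networks). A *network* consists of:

- two weighted digraphs, the *skeleton* $S$ and the *lift* $\Gamma$;
- a map $\pi$ from the nodes of $\Gamma$ to those of $S$;
- a feasible potential $\phi$ for $\Gamma$;
- a set $K$ of additional zero-weight edges $r=(r^-,r^+)$ between nodes of $\Gamma$, called *hubs*.

We say that $x$ lies *over* $\pi x$, and we require:

- **(N1)** Each edge $(x,y)$ of $\Gamma$ either has $\pi x=\pi y$ and weight $0$, or lies over an edge $(\pi x,\pi y)$ of $S$ of no larger weight.
- **(N2)** $S+\pi(K)$ has no negative cycle.

Hence $\Gamma+K$ has no negative cycle. To *solve* the network is to find a feasible potential for $\Gamma+K$.

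For the initial network, split each vertex $v$ into $v^-$ and $v^+$, joined by the hub $(v^-,v^+)$. Let $S=\Gamma$ have an edge $(u^+,v^-)$ of weight $w(u,v)$ for every $(u,v)\in E$. Take $\phi(v^+)=w_{\max}$ and $\phi(v^-)=0$. A solution, restricted to the nodes $v^+$, is feasible for $G$.

### 4.2 Making balls small

Let $b=\lceil2^{\sqrt{\log n\log\log n}}\rceil$. Draw $U\subseteq K$ by keeping each hub independently with probability $1/b$. Define the *child* network as follows.

- Its lift $\Gamma'$ has three copies of $\Gamma$, in which $x$ is called $x_1,x_2,x_3$. It also has two nodes $a^\top,a^\bot$ for each skeleton node $a$.
- For each $x$ over $a$, add zero-weight edges $x_1\to a^\top\to x_2\to a^\bot\to x_3$.
- For each $r\in K$, add zero-weight edges $r^-_1\to r^+_2$ and $r^-_2\to r^+_3$.
- Its skeleton has three copies of $S$, with zero-weight edges $a_1\to a_2\to a_3$ and the projections of the edges in the previous item. Both $a^\top$ and $a^\bot$ lie over $a_2$.
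- Its hubs are $(r^-_3,r^+_1)$ for $r\in U$.

Adding large decreasing offsets to the successive layers gives a feasible potential for $\Gamma'$. Condition (N1) is clear, and (N2) follows by collapsing the three copies. Note that $\Gamma'$ does not depend on $U$.

Let $\phi'$ solve the child. For a hub $r\in K$ and a threshold $\theta_r$, define two balls in $\Gamma'$:
$$O_r=\{y:\theta_r+\operatorname{dist}(r_1^+,y)<\phi'(y)\},\qquad I_r=\{y:\theta_r-\operatorname{dist}(y,r_3^-)>\phi'(y)\}.$$
These are ordinary Dijkstra balls for the reduced weights. Each can be listed, with its distances, in time near-linear in its total degree.

**Lemma 4.3** (Small balls). *Suppose the network has size $n^{O(1)}$, and let $\nu$ be a probability distribution on the nodes of $\Gamma'$. With $O(\log n)$ Dijkstra runs we can choose thresholds such that, whp,*
$$\sum_{r\in K}\big(\nu(O_r)+\nu(I_r)\big)=O(b\log^3n).$$

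*Proof.* For $0\le j\le j^*=\lceil\log_2|K|\rceil$, let $Y_j$ consist of $2^j$ independent samples from $\nu$. Call $r$ *bad on $Y_j$* if
$$\max_{y\in Y_j}\big(\phi'(y)-\operatorname{dist}(r_1^+,y)\big)>\min_{y\in Y_j}\big(\phi'(y)+\operatorname{dist}(y,r_3^-)\big).$$
Two Dijkstra runs evaluate both sides for all $r$. Let $j(r)$ be the largest $j$ for which $r$ is not bad, and choose $\theta_r$ between the two sides. Then $O_r$ and $I_r$ miss $Y_{j(r)}$. If there is no such $j$, put $j(r)=-1$ and $\theta_r=0$.

Fix $Y_j$, which is independent of $U$. The set of bad hubs is determined by the signs of at most $4^j|K|$ fixed affine functions of the at most $2^j$ numbers $\phi'(y)$, $y\in Y_j$. An arrangement of $N$ hyperplanes in $\mathbb R^k$ has at most $(2N+1)^k$ faces. So only $n^{O(2^j)}$ bad sets are possible.

By a union bound, whp $U$ meets every such set of size at least $Cb2^j\log n$, for a large constant $C$. But no hub of $U$ is bad, because $\phi'$ solves the child. Hence $O(b2^j\log n)$ hubs are bad on $Y_j$. It follows that $O(b2^j\log n)$ hubs have $j(r)=j$: for $j<j^*$ they are bad on $Y_{j+1}$, and for $j=j^*$ the bound is trivial.

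Now fix $\phi'$, which is independent of $Y_j$. As the thresholds vary, only $n^{O(1)}$ different balls occur. Whp each one that misses $Y_j$ has measure $O(2^{-j}\log n)$. Multiply the two bounds and sum over $j$. ∎

Apply the lemma to the average of the normalizations of four weight functions. The first is one plus the degree in $\Gamma'$. The other three are supported on the nodes $a^\top,a^\bot$ and equal, respectively:

- one plus the number of hub endpoints over $a$;
- the degree of $a$ in $S$;
- the number of *stored* edges of $S$ at $a$ (see §4.4).

For each function, the balls together then weigh at most $\beta=O(b\log^3n)$ times its total.

### 4.3 Shortcutting

Reset $\phi(x)=\phi'(x_2)$, which is feasible for $\Gamma$. Let $d_r^+(a)$ be the least distance in $\Gamma$ from $r^+$ to a node over $a$. Let $d_r^-(a)$ be the least distance in $\Gamma$ from a node over $a$ to $r^-$. These equal $\operatorname{dist}_{\Gamma'}(r_1^+,a^\top)$ and $\operatorname{dist}_{\Gamma'}(a^\bot,r_3^-)$. Put
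$$B_r^+=\{a:a^\top\in O_r\},\qquad B_r^-=\{a:a^\bot\in I_r\}.$$

A *shortcutting step* adds the following nodes to $\Gamma$:

- Over each $a$, fresh nodes $a^\top,a^\bot$ with the potentials given by $\phi'$. They get zero-weight edges $a^\top\to x\to a^\bot$ for every old $x$ over $a$. These edges are feasible because $\phi'$ is.
- For each hub $r$, nodes $z_r$ and $\hat r$, each over its own new skeleton node. Set $\phi(z_r)=\theta_r$.
- For each $a\in B_r^\pm$, a node $a_r^\pm$ over $a$ with potential $\theta_r\pm d_r^\pm(a)$.

It then adds four kinds of edges. An edge $x\to y$ of *nominal* weight $c$ receives the actual weight $\max\{c,\phi(y)-\phi(x)\}$, so $\phi$ stays feasible.

- **(a)** $r^-\to z_r\to r^+$, both of nominal weight $0$.
- **(b)** $z_r\to a_r^+$ and $a_r^-\to z_r$, of nominal weights $d_r^+(a)$ and $d_r^-(a)$.
- **(c)** $a_r^+\to e^\top$ for each old skeleton edge $(a,e)$, and $e^\bot\to a_r^-$ for each old skeleton edge $(e,a)$. The nominal weight is that of the skeleton edge.
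- **(d)** $\hat r\to r^+$ of nominal weight $0$. For each hub $s$, an edge $\hat r\to s^+$ of nominal weight $d_r^+(\pi s^-)$ if $\pi s^-\in B_r^+$, and one of nominal weight $d_s^-(\pi r^+)$ if $\pi r^+\in B_s^-$.

Choose $\phi(\hat r)$ so large that the edges (d) keep their nominal weights. The edges (b) keep theirs automatically. Add the projections of (a), (b) and (d) to $S$, with their nominal weights. Finally, replace each hub $r$ by $(r^-,\hat r)$.

**Lemma 4.4** (Guarantee for shortcutting). *The result is a network. Each walk in the old $\Gamma+K$ with $j$ hubs can be replaced by a walk in the new one with the same endpoints, no larger weight, and at most $j-\lfloor j/3\rfloor$ hubs.*

*Proof.* (N1) holds by construction. For (N2), identify $z_r$ and $\hat r$ with $\pi r^-$. Then each new skeleton edge or hub weighs at least as much as some walk in the old $S+\pi(K)$ between the same endpoints. So no negative cycle appears.

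We claim that every walk $Q$ in the old $\Gamma$, from $r^+$ to a node not over $B_r^+$, can be replaced by a walk from $z_r$ in the new $\Gamma$ of no larger weight. For $y$ on $Q$, let $t(y)$ be $\theta_r$ plus the weight of $Q$ up to $y$. Then $t(y)\ge\theta_r+d_r^+(\pi y)$. In particular,
$$\pi y\notin B_r^+\quad\Longrightarrow\quad t(y)\ge\phi((\pi y)^\top)\ge\phi(y).\tag{4.1}$$

If $\pi r^+\notin B_r^+$, then (4.1) shows that $z_r\to r^+$ has weight $0$, and we prepend this edge. Otherwise $Q$ has an edge $(x,y)$ with $a=\pi x\in B_r^+$ and $e=\pi y\notin B_r^+$. By (N1) it lies over a skeleton edge of some weight $c\le t(y)-t(x)$. The walk $z_r\to a_r^+\to e^\top\to y$ has weight
$$\max\{\theta_r+d_r^+(a)+c,\ \phi(e^\top)\}-\theta_r\le t(y)-\theta_r,$$
so it can replace the part of $Q$ before $y$. This proves the claim. Reversing edges and negating potentials gives the symmetric claim for walks into $r^-$.

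Now group the hubs of a walk into consecutive triples $q,r,s$.

- If $\pi q^+\in B_r^-$, replace the stretch from $q^-$ to $r^+$ by the new hub $q$ and an edge of type (d).
- Otherwise, if $\pi s^-\in B_r^+$, replace the stretch from $r^-$ to $s^+$ in the same way.
- Otherwise, the two claims give a hub-free replacement from $q^+$ through $z_r$ to $s^-$.

Each triple loses a hub. Every remaining old hub $r$ is replaced by $r^-\to\hat r\to r^+$. ∎

### 4.4 The recursion

Let $k=\lceil Cb\log n\rceil$ for a large constant $C$. A *pass* runs Dijkstra's algorithm on $\Gamma$ from the current labels and then relaxes all hubs. After $j+1$ passes, the labels account for all walks with at most $j$ hubs.

**Algorithm 2** (Solving a network).

1. If $|K|\le k$, return the labels after $k+1$ passes from zero labels.
2. Repeat $\lceil\log_{3/2}|K|\rceil+1$ times: draw $U$, solve the child recursively, and do a shortcutting step.
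3. Draw $U$ and solve the child once more. Put $y_r=\phi'(r_3^-)$ for $r\in U$.
4. Return to the original network. Give every node a very large label, then lower the label of $r^+$ to at most $y_r$ for each $r\in U$. Return the labels after $k+1$ passes.

*Proof of Theorem 4.1.* **Correctness.** Let $D$ denote distance in the original $\Gamma+K$. A simple shortest path has at most $|K|$ hubs. By Lemma 4.4, each shortcutting step multiplies the excess of this count over $2$ by at most $2/3$. So after step 2, every shortest path has a replacement with at most two hubs.

Such a walk can be traced from layer 1 to layer 3 of the last child. Also, the current head of a hub $r$ reaches its original head $r^+$ at weight $0$. Feasibility of $\phi'$ therefore gives
$$y_s\le y_r+D(r^+,s^-)\qquad(r,s\in U).\tag{4.2}$$
Take the large label in step 4 to exceed every $y_s$ by the sum of all absolute edge weights.

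Fix in advance one simple shortest path for each pair of nodes. Whp, whenever such a path has more than $k$ hubs, one of its last $k$ hubs $s$ belongs to $U$. Starting at $s^+$ instead costs no more, by (4.2) or by the choice of the large label. So step 4 computes exact distances from its initial labels, and these form a feasible potential.

**Time.** Write $n_S=|V(S)|+|K|$, $m_S=|E(S)|$, $n_\Gamma=|V(\Gamma)|$ and $m_\Gamma=|E(\Gamma)|$. By the bounds following Lemma 4.3, one shortcutting step adds:

- $2|K|$ to $n_S$;
- $O(\beta n_S)$ to $m_S$ and to $n_\Gamma$;
- $O(\beta n_S+\beta m_S+n_\Gamma)$ to $m_\Gamma$.

Each increment depends only on quantities from earlier lines, and $|K|$ is constant during a call. Hence
$$Z=\beta^2n_S+\beta m_S+\beta n_\Gamma+m_\Gamma$$
grows by a factor $O(\log^3n)$ over the $O(\log n)$ steps of a call. Forming a child multiplies $Z$ by $O(1)$.

Whp $|U|\le2|K|/b$, so the recursion has depth $O(\sqrt{\log n/\log\log n})$. Initially $Z=O(\beta^2m)$. Thus $Z\le m\Lambda$ throughout, and there are at most $\Lambda$ calls. Each call takes $\tilde O(\beta Z)$ time outside its children.

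**Memory.** We store all nodes, and all edges except:

- the initial copies of $E$ in $S$ and $\Gamma$;
- edges of type (c) that lie over unstored skeleton edges;
- copies of these in descendant networks.

Each unstored edge corresponds to an edge of $G$. Its weight is determined by that edge and by the potentials its endpoints had when it was created, which we record.

At $a_r^+$, we list the unstored edges by scanning an adjacency list of $G$ and looking up the nodes $e^\top$ made in the same step. At $e^\top$, we scan the reverse list and, for each entry $a$, a stored list of the nodes $a_r^+$ made in that step. Entries with an empty list count towards the degree of $e^\top$, which adds only $O(m_S)$ to $m_\Gamma$ per step. The backward edges are symmetric.

By the fourth weight function, the recurrences above also hold when $m_S$ and $m_\Gamma$ count only stored edges. That version of $Z$ starts at $O(\beta^2n)$. So each network on the recursion stack occupies $n\Lambda$ memory, and so does the whole stack. ∎

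## 5 Efficient search over short closed walks

**Theorem 5.1** (Efficient search). *The search step of Algorithm 1 can be performed with one test, $m\Lambda$ further time, and $\tilde O(n)$ further memory.*

It rests on the following parametric problem.

**Lemma 5.2** (Parametric distance). *Consider a digraph without parallel edges, with $N=\tilde O(n)$ nodes and $M=\tilde O(m)$ adjacency entries. We are given weights $c$, a feasible potential, and nodes $s\ne t$. The least $x\ge0$ with $\operatorname{dist}_{c+x}(s,t)\ge0$ can be found in $m\Lambda$ time and $\tilde O(n)$ memory.*

*Proof of Theorem 5.1.* Define a layered graph $\hat H$ on the nodes $(v,i)$, $0\le i\le2h+1$, with weights $c=w-\lambda$. Edges of $H-F$ stay within a layer, and edges of $F$ go to the next layer. A test of $(H-F,\lambda)$ gives a potential $p$. For large $C$, the potential $p(v)-iC$ is feasible for $\hat H$.

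For a vertex $u$, let $x(u)$ be the least $x\ge0$ such that every short closed walk through $u$ has nonnegative $(c+x)$-weight. Then $x(u)\le\lambda-\mu$. Closed walks avoiding $F$ are already nonnegative. So $x(u)$ is the largest answer to Lemma 5.2 over $s=(u,0)$ and $t=(u,i)$, $1\le i\le2h+1$.

Sample seven edges of $F$ uniformly and independently, with tails $u_1,\dots,u_7$. Lower $\lambda$ by $\max_jx(u_j)$. The result is a state. An edge with tail $u$ is now exposed only if $x(u)>\max_jx(u_j)$. For a uniformly random edge of $F$, this has probability at most $1/8$ by symmetry. ∎

The next two subsections prove Lemma 5.2.

### 5.1 Reducing to an acyclic graph

Let $f(x)=\operatorname{dist}_{c+x}(s,t)$. Dijkstra's algorithm evaluates it for $x\ge0$. If $f(0)\ge0$, the answer is $0$. Otherwise put $\xi=-f(0)$. The slopes of $f$ lie in $[1,N]$, so its root $x^*$ lies in $[\xi/N,\xi]$.

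With $O(\log N)$ bisections, find $x_0\in[\xi/N,x^*]$ with $x^*-x_0\le\delta:=\xi/(2N^2)$. Let $d$ be the distances from $s$ at $x_0$. Among the edges reachable from $s$, keep those whose slack $c(u,v)+x_0+d(u)-d(v)$ is at most $N\delta$. All slacks are nonnegative.

On every cycle the average slack is at least $x_0>N\delta$, so the kept graph is acyclic. A shortest $s$–$t$ path at $x^*$ has total slack at most $f(x^*)-f(x_0)\le N\delta$, so it is kept. Hence $x^*$ is also the unique root of the $s$–$t$ distance in the kept graph.

### 5.2 Recursive parametric search

Order topologically the nodes reachable from $s$ in the kept graph. The distance $z_v(x)$ from $s$ to $v$ is concave and piecewise affine in $x$, with integer slopes in $[0,N]$. A *block* is a set of consecutive nodes after $s$. Its *size* is the total length of their lists of entering edges. Let $k=\lceil2^{\sqrt{\log n\log\log n}}\rceil$.

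The procedure $\mathrm{Locate}(B,J,\mathcal O)$ receives a block $B$, a bounded open interval $J$, and an oracle $\mathcal O$ that compares any point of $J$ with a hidden $y\in J$. Every $z_u$ with $u$ before $B$ must be affine on $J$, with its formula stored. The procedure returns either $y$, or an open subinterval containing $y$ on which every $z_v$, $v\in B$, is affine. In the second case it stores their formulas.

If $B=\{v\}$, then $z_v$ on $J$ is a minimum of at most $N$ known lines. Compute their lower envelope and do a binary search on its breakpoints.

Otherwise, split $B$ greedily into $O(k)$ consecutive blocks, each a single node or of size at most $\operatorname{size}(B)/k$. Process them in order. For the current block $B'$, let $\Phi=\sum_{v\in B'}z_v$. Its one-sided derivatives at a point can be evaluated in $O(\operatorname{size}B')$ time from the formulas preceding $B'$. Let $A_1\ge A_2$ be its slopes at the two ends of $J$. While $A_1>A_2$:

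1. Put $\theta=\lfloor(A_1+A_2)/2\rfloor+\frac12$. There is a unique $y'\in J$ at which the slope of $\Phi$ jumps from above $\theta$ to below it. Evaluating derivatives gives an oracle $\mathcal O'$ for $y'$.
2. Call $\mathrm{Locate}(B',J,\mathcal O')$. It must return $y'$, because $\Phi$ is not affine around $y'$.
3. Query $\mathcal O$ at $y'$. If $y=y'$, return it. Otherwise cut $J$ at $y'$, keep the side containing $y$, and update $A_1,A_2$.

Each iteration at least halves the integer $A_1-A_2\le N^2$, so there are at most $\ell=O(\log n)$ iterations. Afterwards $\Phi$ is affine on $J$, and so is each of its concave summands. Store their formulas and move to the next block. After the last block, return $J$.

Call Locate on all nodes after $s$, with $J=(0,2\xi)$ and $y=x^*$. The sign of $z_t$ provides the oracle. We obtain either $x^*$ or an affine formula from which to solve for it.

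Every call makes $O(k\ell)$ queries, each answered in time proportional to the size of its block. This dominates its other nonrecursive work. A node belongs to at most $\ell^j$ calls at depth $j$, and the depth is at most $1+\log_kM$. The total time is therefore $O(Mk\ell^{2+\log_kM})\le m\Lambda$. Each depth needs $O(N)$ memory. This proves Lemma 5.2. ∎

## 6 Efficient shrinking

**Theorem 6.1** (Efficient shrinking). *The shrinking step of Algorithm 1 can be performed with $O(\log n)$ tests, further tests on vertex-disjoint subgraphs, $\tilde O(m)$ further time, and $\tilde O(n)$ further memory.*

We need a standard decomposition, and include its proof for the sake of the memory bound.

**Lemma 6.2** (Low-diameter partition). *There is $h=O(\log^3n)$ with the following property. Given a subgraph $H'$ and an edge set $F$, we can compute an ordered partition of $V$ in $\tilde O(m)$ time and $\tilde O(n)$ memory such that:*

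1. *any two vertices of a part are joined, in both directions, by paths of $H'$ with at most $h$ edges of $F$;*
2. *at most $|F|/8$ edges of $H'$ go from a later part to an earlier one.*

*Proof.* Give the edges of $F$ length $1$ and the others length $0$. Let $\eta=1/(8L)$. Grow a forward ball one unit at a time. Accept it when the number of edges leaving it in $R$ is at most $\eta$ times the number of $F$-edges inside it. For backward balls, count entering edges instead.

Leaving edges belong to $F$ and lie inside the next ball. So each rejection makes the inside count positive and multiplies it by more than $1+\eta$. Every growth therefore ends within radius $\varrho=O(\log^3n)$.

Apply Lemma 2.1 and use the carving order. Make the core a part, and recurse on each ball. Property 1 holds with $h=4\varrho$. The edges that point backwards are those counted by the stopping rule. Balls at one depth are disjoint, so they contribute at most $\eta|F|$ such edges. Volumes halve, so balls occur at no more than $L$ depths. ∎

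*Proof of Theorem 6.1.* Let $g=\lambda-\mu>0$. We do not know $g$, but a test of $(H,\lambda-x)$ decides whether $x\ge g$.

**Bracketing the gap.** Let $D(u,v)$ be the least $(w-\lambda)$-weight of a walk from $u$ to $v$ in $H$ with at most $h$ edges of $F$. For fixed $u$, Dijkstra runs in the layered graph of §5 and in its reverse give $D(u,\cdot)$ and $D(\cdot,u)$. Let $\mathcal R(u)$ consist of $0$, the number $\lambda-\min_ew(e)$, and all finite values
$$D(u,v)+D(v,u),\qquad v\in V.$$
Note that $0<g\le\lambda-\min_ew(e)$.

Sample seven edges of $F$ uniformly and independently, and sort the union of the sets $\mathcal R(u)$ of their tails. By binary search, find its consecutive elements $g_-<g\le g_+$. Then $g_-\ge0$. Put $\lambda'=\lambda-g_-$, so that $\mu<\lambda'\le\lambda$.

Call an edge of $F$ with tail $u$ *typical* if it is not exposed and $\mathcal R(u)$ misses the open interval $(g_-,g_+)$. If $\mathcal R(u)$ meets that interval, then on one side of $g$ it comes strictly closer to $g$ than all seven sampled sets. For a uniformly random edge, each side has probability at most $1/8$. So the expected number of atypical edges is at most $|F|/4$ plus the number of exposed edges.

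**Pruning.** We know that $\mu\in[\lambda-g_+,\lambda]$. With $O(\log n)$ bisections, find $\lambda_0$ with $\lambda_0\le\mu\le\lambda_0+\delta$, where $\delta=g_+/(4n^2)$. Let $p$ be a feasible potential for $w-\lambda_0$ on $H$. Let $H'$ keep the edges of $H$ with
$$w(u,v)-\lambda_0+p(u)-p(v)\le n\delta.$$
These quantities are nonnegative, and on an optimal cycle they sum to at most $n\delta$. Hence $\mu(H')=\mu$. Since $\lambda_0\le\lambda$, we also have:

$(*)$ every closed walk in $H'$ with at most $2n$ edges has $(w-\lambda)$-weight at most $2n^2\delta<g_+$.

**The new set.** Apply Lemma 6.2 to $H'$ and $F$. Test $(H'[X],\lambda')$ for each part $X$. Let $F'$ consist of the backward edges, together with the edges of $F$ in $H'[X]$ for each part $X$ that fails its test.

A cycle of $H'-F'$ lies within one part. If that part passed, the cycle has mean at least $\lambda'$. If it failed, the cycle avoids $F$, so its mean is at least $\lambda\ge\lambda'$. Thus $(H',F',\lambda')$ is a state.

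It remains to show that a part $X$ passes if it contains the tail $u$ of a typical edge. For $v\in X$, property 1 (with simple paths) and $(*)$ give $D(u,v)+D(v,u)<g_+$. Typicality improves this to
$$D(u,v)+D(v,u)\le g_-.\tag{6.1}$$
Let $(v,v')$ be an edge of $H'[X]$. No short closed walk through $u$ is negative, so
$$D(u,v)+w(v,v')-\lambda+D(v',u)\ge0.$$
Applying (6.1) to $v'$ yields
$$w(v,v')+D(u,v)-D(u,v')\ge\lambda-g_-=\lambda'.$$
So $D(u,\cdot)$ is feasible for $w-\lambda'$ on $H'[X]$, and $X$ passes.

Every edge of $F'$ is therefore backward or atypical. This gives $\mathbb E|F'|\le\frac38|F|+\#\{\text{exposed edges}\}$. ∎

## 7 Concluding the exact algorithm

**Theorem 7.1** (Main result). *Given read-only access to a real-weighted digraph $G$, a Las Vegas algorithm returns a minimum mean cycle and a feasible potential for $w-\mu(G)$. It always uses at most $n\Lambda$ memory. It takes $m\Lambda$ time in expectation and whp.*

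*Proof.* Run Algorithm 1 for at most $\lceil\log_2m\rceil+2$ rounds, using Theorems 4.1, 5.1 and 6.1.

We never store $H$ or $F$. For each round we record the potential and threshold used in pruning, the ordered partition, and which parts failed. This takes $O(n\log n)$ memory in total and decides membership in $H$ or $F$ in $O(\log n)$ time. The layered and acyclic graphs of §5 are read implicitly in the same way. Edges of $F$ are sampled by scanning $G$.

Tests on vertex-disjoint subgraphs cost $m\Lambda$ together. So a whole attempt takes $m\Lambda$ time and $n\Lambda$ memory, provided its tests are correct. We abort an attempt that exceeds either budget or lacks a potential it needs.

There are $O(n\log n)$ tests, so whp all are correct. By Observation 3.2, an attempt succeeds with probability at least $1/2$. A cycle of mean $\lambda$, together with a feasible potential for $w-\lambda$, certifies optimality and can be checked in $O(m)$ time. Repeat until the check passes. ∎

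## 8 Memory-optimal approximation

**Theorem 8.1** (Deterministic approximation in $O(n)$ memory). *For every digraph and every $\varepsilon>0$, a deterministic algorithm finds a cycle with $\bar w(\sigma)<\mu+\varepsilon$ in*
$$O\big((m+n\log n)\log^2n\,\log\log n\,\log(2+w_{\max}/\varepsilon)\big)$$
*time. It stores $O(n)$ numbers of $O(\log(n+w_{\max}/\varepsilon))$ bits. For integer weights, $\varepsilon=1/n^2$ gives an optimal cycle.*

**Lemma 8.2** (Gap step). *Given lengths $\ell\ge0$, we can find either a cycle of $\ell$-mean at most $2$, or a feasible potential for $c=\ell-1$ with values in $[-n,0]$. This takes $O(M_0\log^2n\log\log n)$ time and $O(n)$ memory.*

*Proof of Theorem 8.1.* Use the integer weights $\hat w=\lfloor3w/\varepsilon\rfloor$, computed when needed, with optimum $\hat\mu$. Let $W$ be the least power of two that bounds their absolute values. Maintain $\lambda$ and a potential $p$ feasible for $\hat w-\lambda$, starting from $\lambda=-W$ and $p=0$.

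For $\gamma=W,W/2,\dots,1$, apply Lemma 8.2 to
$$\ell(u,v)=\big(\hat w(u,v)-\lambda+p(u)-p(v)\big)/\gamma.$$
If it returns a potential $q$, add $\gamma q$ to $p$ and $\gamma$ to $\lambda$, and repeat. If it returns a cycle, move to the next $\gamma$.

That cycle has $\hat w$-mean at most $\lambda+2\gamma$. So each phase begins with $\hat\mu\le\lambda+4\gamma$ and makes at most five calls. The last cycle has $\hat w$-mean at most $\hat\mu+2$, and hence $w$-mean less than $\mu+\varepsilon$.

The labels in Lemma 8.2 are sums of polynomially many weights, which gives the bit bound. For integer weights, distinct cycle means differ by at least $1/n^2$. ∎

The rest of the section proves Lemma 8.2.

### 8.1 Covering short walks

Put $\psi(v)=L+\lceil\log_2v\rceil$, which lies in $[L,2L]$ for $1\le v\le M_0$. Let $J$ be the least power of two exceeding $L(3+2\ln L)$.

**Lemma 8.3** (Ordered cover). *Let $X$ have volume $M$, let $\Delta>0$, and put $\tau=\Delta/(8J)$. In $O(M)$ time and $O(n)$ memory we can find sets $X_1,\dots,X_t\subseteq X$, of volumes $M_i$, such that:*

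1. *the vertex sequence of any walk in $G[X]$ of length at most $\tau$ splits into consecutive, possibly empty, blocks lying in $X_1,\dots,X_t$ in this order;*
2. *at most one set is a core, any two of whose vertices are at distance at most $\Delta/2$ in $G$, and every other set has $M_i\le M/2$;*
3. *$\sum_iM_i\psi(M_i)\le M\psi(M)$, and the non-core sets have total volume at most $2(M-\operatorname{vol}(\text{core}))$.*

*Proof.* In a growth, let $v_j$ be the volume of the ball of radius $j\tau$. Accept this ball at the first $j$ with
$$v_{j+1}\psi(v_{j+1})\le v_j\psi(M).\tag{8.1}$$
Then $v_{j+1}\le2v_j$. Every rejection increases the volume, so a successful growth takes $O(v_j)$ time.

Suppose step $j$ is rejected without failure, and put $z=\psi(M)-\psi(v_{j+1})$. Then $1\le z\le L$ and
$$v_{j+1}>\Big(1+\frac z{2L}\Big)v_j\ge2^{z/(2L)}v_j.$$
Volumes with the same $z$ are within a factor of $2$ of one another. So each $z$ occurs at most $2L/z+1$ times, and there are fewer than $J$ rejections in all. Every growth ends within radius $J\tau=\Delta/8$.

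Apply Lemma 2.1. Output the core and the *enlarged* balls, of radius $(j+1)\tau$, in carving order. Property 2 is immediate. Property 3 follows from (8.1), since the accepted balls and the core partition $X$.

For property 1, suppose a forward ball $B$ is deleted from $R$. A walk of length at most $\tau$ in $R$ stays in $R\setminus B$ until it first meets $B$. From then on it stays in the enlarged ball. Backward balls are symmetric, and induction on the deletions finishes the proof. ∎

### 8.2 Combining potentials

The procedure $\mathrm{Gap}(X,\Delta)$ returns a feasible potential for $c$ on $G[X]$, or halts the whole computation with a cycle of $\ell$-mean at most $2$. It assumes that either $\Delta\ge n$, or any two vertices of $X$ are at $\ell$-distance at most $\Delta$ in $G$. We start with $X=V$ and $\Delta=2^{\lceil\log_2n\rceil}$.

If $\Delta=1$ and some edge of $G[X]$ has $\ell<1$, close it with a path of length at most $1$. The resulting closed walk contains a cycle of mean at most $2$. If $\Delta=1$ and there is no such edge, return the zero potential.

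If $\Delta>1$, compute the cover of Lemma 8.3. Recurse first on the core with $\Delta/2$, then on the other sets with $\Delta$. Next set all labels $d(v)$, $v\in X$, to zero and perform $8J+1$ *sweeps*. A sweep runs Dijkstra's algorithm on $G[X_1],\dots,G[X_t]$ in turn, each time from the current labels and using that set's potential. It relaxes every edge of $G[X]$ that leaves a settled vertex, and it records parent pointers.

By property 1, a sweep propagates labels along any walk of length at most $\tau$ followed by one more edge. A walk of length at most $\Delta$ splits greedily into at most $8J+1$ such pieces. Hence $d(v)\le c(P)$ for every walk $P$ in $G[X]$ that ends at $v$ and has $\ell(P)\le\Delta$.

If $d$ is feasible, return it. Its values are weights of walks in a graph with no negative cycle, so they lie in $[-n,0]$.

Otherwise, relax one violated edge. Its head $v$ now has $d(v)<c(P)$ for all the walks $P$ above, including the empty walk. Every parent edge $(u,u')$ satisfies $d(u')\ge d(u)+c(u,u')$. Follow the pointers back from $v$.

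- If they reach a cycle, it has $c$-weight at most $0$, and so $\ell$-mean at most $1$.
- Otherwise they trace a simple path $P$ with $c(P)\le d(v)<0$. Then $|P|>\ell(P)>\Delta$, so $\Delta<n$ and $P$ can be closed by a path of length at most $\Delta$. This closed walk has mean below $2$ and at most $2n$ edges, and we extract its best cycle.

**Time.** A call takes $O(JM)$ time outside its children. By property 3, the calls at any one depth have total volume at most $2M_0$. Each child halves $M$ or $\Delta$, so the depth is $O(\log n)$. The total is $O(M_0J\log n)$.

**Memory.** All nonrecursive work shares $O(1)$ arrays of length $n$. A set of volume $v$ has at most $v/\kappa$ vertices. A call discards its own vertex list, which is the union of its sets. It hands each child that child's list, and later gets it back with a potential.

While a child of volume $M'$ runs, its parent holds $O(1+(M-M')/\kappa)$ numbers. For the core, which is solved first, this is property 3. For any other child it follows from $M'\le M/2$. These bounds telescope along the recursion stack to $O(\log n+M_0/\kappa)=O(n)$. This proves Lemma 8.2. ∎
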